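\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\aaq}{\mathop{\mathtt{aa}}\nolimits}
\newcommand{\CAA}{C(\mathtt{aa})}
\newcommand{\Laa}{\mathcal{L}(\mathtt{aa})}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}_{\omega_1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\oQ}{\mathbb{Q}}
\newcommand{\oI}{\mathbb{I}}
\newcommand{\oP}{\mathbb{P}}
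\newcommand{\ba}{\vec{a}}
\newcommand{\bt}{\vec{t}}
\renewcommand{\phi}{\varphi}

\title{Club Determinacy from Generic Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kennedy, Magidor and V\"a\"an\"anen proved that a proper class of Woodin
cardinals, or PFA, implies that the inner model $\CAA$ satisfies Club
Determinacy and CH, and that every regular uncountable cardinal of $V$ is
measurable in it. Under the first hypothesis they also proved that set
forcing cannot change its theory. We give a short proof of these results.
Club Determinacy comes from a density argument for a generically chosen
iteration of the countable stationary tower, and one Woodin cardinal above
the level in question is enough. CH comes from a Skolem hull, without
aa-mice.
\end{abstract}

\section{Introduction}

G\"odel's $L$ is obtained by iterating first order definability, and it is
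too thin to have a measurable cardinal. Kennedy, Magidor and
V\"a\"an\"anen \cite{KMV1,KMV2} proposed to look for larger canonical
models by keeping the construction and strengthening the logic. Stationary
logic, which can say that club many countable subsets of a structure have a
given property, leads in this way to the inner model $\CAA$. The analysis
of this model rests on \emph{Club Determinacy}, the statement that no level
of the construction defines a stationary co-stationary family of its
countable subsets.

The main theorem of \cite{KMV2} is as follows. \emph{Assume that there is a
proper class of Woodin cardinals, or that PFA holds. Then Club Determinacy
holds, every regular uncountable cardinal of $V$ is measurable in $\CAA$,
and $\CAA$ satisfies CH. Under the first assumption, set forcing does not
change the theory of $\CAA$.}

The proof of Club Determinacy in \cite{KMV2} applies a stationary tower
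embedding $j$ to a least counterexample and shows that the image does not
depend on the generic. This takes two substantial steps. The image
hierarchy is identified with one defined in $V$ from another quantifier,
$\aaq_\delta$, by means of a theorem, proved there by catching antichains,
that the tower preserves stationary subsets of $\Pw_\delta(A)$. To control
$j$ on the parameters, $\delta^1_2=\omega_2$ is forced, using theorems of
Shelah and Woodin on the saturation of the nonstationary ideal. CH is then
derived from a theory of aa-mice and their iterated ultrapowers. Later
Magidor and V\"a\"an\"anen \cite{MV} deduced Club Determinacy from a
theorem of Woodin on the Chang model enlarged by club filters. That route
assumes a proper class of Woodin limits of Woodin cardinals, and its work
lies in Woodin's theorem. Goldberg and Steel \cite{GS} showed from large
cardinals that $\CAA$ satisfies GCH, the Ultrapower Axiom and
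$V=\mathrm{HOD}$.

Here we prove the whole theorem, under its original hypotheses, with none
of these ingredients (Theorems \ref{woodin}, \ref{pfa}, \ref{measurable},
\ref{absolute} and \ref{ch}). Apart from textbook material we quote only
the basic theorem on the countable stationary tower and, in the case of
PFA, the existence of inner models with a Woodin cardinal.

We use two tools. The first is an iteration of the tower of length
$\omega_1$, \emph{itself added by $\sigma$-closed forcing} over a model
$W$. Every stationary set of the last model of this iteration meets every
stationary set of $W$ (Proposition~\ref{key}). One induction on formulas
then shows both that the two models build the same hierarchy and that this
hierarchy is club determined. No least counterexample is needed, and it
does not matter where the embedding sends the parameters. The second tool,
used for CH, is a Skolem hull generated by $\omega_1$ countable sets
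(Lemma~\ref{hull}).

Iterated generic ultrapowers and their well-foundedness are due to Woodin
\cite{Woodin}. Iterations of length $\omega_1$ were used to build models
that are correct about stationarity in \cite{FL,FKLM,BL}. What we add is
the generic choice of the iteration and the comparison with the model over
which it is generic. The applications stay closer to \cite{KMV2}. The proof
of measurability is the one given there, and the proof of forcing
absoluteness follows the outline in \cite{KMV2,MV} without the
preservation theorem. Our hull is what remains of the aa-iteration of
\cite{KMV2}, itself modelled on Silver \cite{Silver}, when the iterates are
replaced by their images in the level from which they came. We have not
compared this last argument with the proofs in \cite{GS}, and we claim no
priority for it.

\medskip
\noindent{\bf Notation:} We write $\Pc(A)$ for the set of countable subsets
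of $A$, $f[x]$ for the pointwise image of $x$, and $\Lim$ for the class of
limit ordinals. Reals are subsets of $\omega$. Inner models are transitive
class models of ZFC, and $V$ is available as a predicate in its generic
extensions.

\section{Basic concepts}

Let $A$ be infinite. A subset of $\Pc(A)$ is \emph{club} if it is cofinal
under inclusion and closed under unions of increasing $\omega$-chains. It
is \emph{stationary} if it meets all clubs. We use the following standard
facts \cite[Chapter 8]{Jech}.
\begin{enumerate}
\item[(C1)] Countably many clubs have club intersection, and every club
contains all countable sets closed under some $F:A^{<\omega}\to A$.
\item[(C2)] (Fodor's Lemma) A choice function on a stationary set is
constant on a stationary set.
\item[(C3)] If $B\subseteq A$, then $C\subseteq\Pc(B)$ contains a club if
and only if $\{s\in\Pc(A):s\cap B\in C\}$ contains a club.
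\end{enumerate}

\begin{definition}[\cite{Shelah,BKM}]
\emph{Stationary logic} $\Laa$ adds to first order logic variables
$s,t,\ldots$ for countable sets, atomic formulas $x\in s$, and a quantifier
$\aaq$. For a structure $\mm$ with domain $M$, elements $\ba$ of $M$ and
countable subsets $\bt$ of $M$, we let $\mm\models\aaq s\,\phi(s,\bt,\ba)$
mean that the set
\begin{equation}\label{defset}
\{s\in\Pc(M):\mm\models\phi(s,\bt,\ba)\}
\end{equation}
contains a club. Sets of the form (\ref{defset}) are called
\emph{definable over} $\mm$.
\end{definition}

A substructure $\YY$ of $\mm$ is \emph{$\Laa$-elementary} if $\YY$ and
$\mm$ satisfy the same $\Laa$-formulas with elements of $\YY$ as
parameters.

\section{Inner model $\CAA$}

For a class $T$, let $J_\alpha[T]$, $\alpha\in\Lim$, be Jensen's hierarchy
relative to $T$. Thus $J_0[T]=\emptyset$, the set $J_{\alpha+\omega}[T]$ is
the closure of $J_\alpha[T]\cup\{J_\alpha[T]\}$ under the rudimentary
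functions and $x\mapsto x\cap T$, and unions are taken at limits. A formula
with parameters, $\phi(\ba)$, is coded by the pair of a natural number and
the tuple $\ba$.

\begin{definition}[\cite{KMV2}]
By recursion on $\alpha\in\Lim$ let
\begin{align*}
\Tr\rest\alpha&=\{(\beta,\sigma):\beta\in\alpha\cap\Lim,\
  \sigma\in\Tr_\beta\},\\
J'_\alpha&=J_\alpha[\Tr\rest\alpha],\qquad
  \bJ'_\alpha=(J'_\alpha,\in,\Tr\rest\alpha),\\
\Tr_\alpha&=\{\phi(\ba):\phi\in\Laa,\ \ba\in J'_\alpha,\
  \bJ'_\alpha\models\phi(\ba)\}.
\end{align*}
Put $\Tr=\bigcup_\alpha\Tr\rest\alpha$ and
$\CAA=\bigcup_\alpha J'_\alpha=L[\Tr]$.
\end{definition}

The general theory of relative constructibility
\cite[Chapter 5]{Schindler} applies. The class $\CAA$ is an inner model
containing every $\Tr_\alpha$. It has a canonical well-order $\prec$, each
$J'_\alpha$ is an initial segment of $\prec$, and the restriction of
$\prec$ to $J'_\alpha$ is first order definable over $\bJ'_\alpha$.

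We need two lemmas about the construction. The first compares it in two
inner models $U$ and $W$ of a common universe. The idea of intersecting a
set from one model with a set from the other is taken from \cite{KMV2},
where determinacy is a hypothesis of the comparison. Here it is part of the
conclusion.

\begin{definition}
$U$ and $W$ are \emph{linked at} a structure $\mm\in U\cap W$ if every set
which in $U$ is stationary and definable over $\mm$ meets every set which
in $W$ is stationary and definable over $\mm$.
\end{definition}

\begin{lemma}\label{compare}
Suppose $U$ and $W$ are linked at $\mm$. Let $\ba\in M$, and let $\bt$ be
members of $\Pc(M)^U\cap\Pc(M)^W$. Then for all $\Laa$-formulas:
\begin{enumerate}
\item[(1)] $U$ and $W$ agree on whether $\mm\models\phi(\bt,\ba)$.
\item[(2)] In both models,
$\mm\models\aaq s\,\psi(s,\bt,\ba)\vee\aaq s\,\neg\psi(s,\bt,\ba)$.
\end{enumerate}
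\end{lemma}

\begin{proof}
We prove (1) by induction on $\phi$, for all parameters at once. The first
order steps are trivial. So it suffices to assume (1) for $\psi$ and derive
both (2) for $\psi$ and (1) for $\aaq s\,\psi$.

Let $S_1$ and $S_0$ be the sets defined over $\mm$ in $U$ by
$\psi(s,\bt,\ba)$ and by its negation. Let $T_1$ and $T_0$ be the
corresponding sets of $W$. By (1) for $\psi$,
\[ S_0\cap T_1=S_1\cap T_0=\emptyset. \]
Choose $i$ such that $S_i$ is stationary in $U$. Since the models are
linked, $T_{1-i}$ is nonstationary in $W$, so $T_i$ contains a club there.
For the same reason $S_{1-i}$ is now nonstationary in $U$, so $S_i$
contains a club there. Hence both models satisfy
$\mm\models\aaq s\,\psi$ if $i=1$, and both satisfy
$\mm\models\aaq s\,\neg\psi$ if $i=0$.
\end{proof}

\begin{corollary}\label{levels}
Suppose that for every $\beta\in\alpha\cap\Lim$, if $U$ and $W$ have the
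same $\bJ'_\beta$, then they are linked at it. Then $U$ and $W$ have the
same $\bJ'_\alpha$.
\end{corollary}

\begin{proof}
Use induction on $\alpha$. The structure $\bJ'_\alpha$ is computed
absolutely from the sets $\Tr_\beta$, $\beta<\alpha$, and these agree by
Lemma~\ref{compare}(1).
\end{proof}

The second lemma is condensation.

\begin{lemma}\label{condensation}
The transitive collapse of an $\Laa$-elementary substructure of
$\bJ'_\theta$ is $\bJ'_\beta$ for some $\beta$.
\end{lemma}

\begin{proof}
By first order condensation the collapse has the form $(J_\beta[T],\in,T)$.
Let $\phi^x$ be the result of bounding the first order quantifiers of
$\phi$ by $x$. By (C3) and induction on $\phi$, the formula $\phi^x$ says
that $\phi$ holds in the substructure with domain $x$. Write $R$ for the
symbol interpreted by $\Tr\rest\theta$. The structure $\bJ'_\theta$
satisfies that $R$ consists of pairs $(\gamma,\phi(\ba))$ with
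$\gamma\in\Lim$ and $\ba\in J_\gamma[R]$. For each $\phi$ it also satisfies
the $\Laa$-sentence
\[ \forall\gamma\in\Lim\ \forall\ba\in J_\gamma[R]\
\bigl(R(\gamma,\phi(\ba))\leftrightarrow\phi^{J_\gamma[R]}(\ba)\bigr). \]
All these sentences hold in the collapse. So $T$ obeys the recursion that
defines $\Tr$ below $\beta$, and $T=\Tr\rest\beta$.
\end{proof}

\section{Club determinacy}

\begin{definition}[\cite{EM,KMV2}]
A structure $\mm$ is \emph{club determined} if every set definable over
$\mm$ contains a club or is disjoint from one. As in (\ref{defset}),
arbitrary countable subsets of $M$ may occur as parameters. \emph{Club
Determinacy} is the statement that every $\bJ'_\alpha$ is club determined.
\end{definition}

\subsection{Club determinacy from Woodin cardinals}

Fix a Woodin cardinal $\delta$. The conditions of the \emph{countable
stationary tower} $\oQ=\oQ_{<\delta}$ are the sets $S\in V_\delta$ that are
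stationary in $\Pc(\bigcup S)$. A generic $G\subseteq\oQ$ gives an
ultrapower $j:V\to M$, formed from the functions in $V$ whose domain is a
condition in $G$. We quote its basic properties.

\begin{theorem}[Woodin, see {\cite[Chapter 2]{Larson}}]\label{tower}
The ultrapower $M$ is well-founded, its transitive collapse is closed under
$\omega$-sequences in $V[G]$, and $j(\omega_1)=\delta$. If $S\in G$, then
$j[\bigcup S]\in j(S)$.
\end{theorem}

The plan is this. We pass to an extension $W$ in which $\oQ$ has only
countably many subsets from $V$. There we can form generic ultrapowers
repeatedly, with a free choice of generic at each step. We let
$\sigma$-closed forcing make the choices and obtain $j:V\to N$ after
$\omega_1$ steps. A density argument shows that $N$ and $W$ are linked at
the relevant levels. These levels are then club determined in $N$ by
Lemma~\ref{compare}, and elementarity brings the conclusion back to $V$.

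\begin{definition}
An \emph{iteration of length} $\lambda$ is a sequence
$\langle G_\xi:\xi<\lambda\rangle$, in some set generic extension of $V$,
which determines models $M_\xi$, $\xi\le\lambda$, and commuting elementary
embeddings $j_{\xi\eta}:M_\xi\to M_\eta$ as follows:
\begin{enumerate}
\item $M_0=V$.
\item $G_\xi$ is $M_\xi$-generic for $j_{0\xi}(\oQ)$, and
$j_{\xi,\xi+1}:M_\xi\to M_{\xi+1}$ is the associated ultrapower.
\item At limit stages we take direct limits.
\end{enumerate}
Well-founded models are identified with their transitive collapses.
\end{definition}

If $\theta>\delta$ is regular, then $H(\theta)$ contains all subsets of
$\oQ$ and all functions from a condition into $H(\theta)$. Hence the
iterations of $H(\theta)$, defined in the same way, are given by the same
sequences $\langle G_\xi\rangle$, and their models are the
$j_{0\xi}(H(\theta))$.

The next lemma is Woodin's iterability argument \cite{Woodin}, which goes
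back to Gaifman's proof for measures. We include the proof.

\begin{lemma}\label{iterable}
All models of an iteration are well-founded.
\end{lemma}

\begin{proof}
Call a pair of ordinals $(\lambda,\gamma)$ \emph{bad} if some set generic
extension has an iteration of length $\lambda$ with $M_\lambda$ ill-founded
below $j_{0\lambda}(\gamma)$. Iteration maps are cofinal in the ordinals,
so a failure of the lemma gives a bad pair. Let $(\lambda,\gamma)$ be the
lexicographically least one, and fix a witnessing iteration in an extension
$V[k]$. The models $M_\xi$, $\xi<\lambda$, are well-founded by minimality.
So $\lambda$ is a limit ordinal, by Theorem~\ref{tower} applied in these
models.

The first term of a descending sequence below $j_{0\lambda}(\gamma)$ has
the form $j_{\xi\lambda}(\gamma')$ with $\xi<\lambda$ and
$\gamma'<j_{0\xi}(\gamma)$. Let $H=H(\theta)^{M_\xi}$, where $\theta$ is
regular in $M_\xi$ and above $\gamma'$ and $j_{0\xi}(\delta)$. The tail of
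our iteration from $\xi$ on, say of length $\lambda'\le\lambda$, shows that
\begin{quote}
$H$ has an iteration of length $\lambda'$ whose last model is ill-founded
below the image of $\gamma'$.
\end{quote}
Let $h$ be generic over $V[k]$ for $\Col(\omega,H\cup\lambda')$. The
displayed statement is $\Sigma^1_1$ in a real of $M_\xi[h]$ coding $H$,
$\lambda'$, $\gamma'$ and $j_{0\xi}(\delta)$. It is true in $V[k][h]$,
hence in $M_\xi[h]$. Thus $(\lambda',\gamma')$ is bad in the sense of
$M_\xi$. But this pair precedes $(j_{0\xi}(\lambda),j_{0\xi}(\gamma))$,
which by elementarity is the least bad pair of $M_\xi$. This is a
contradiction.
\end{proof}

Let $W$ be a generic extension of $V$ in which $H=H(\delta^+)^V$ is
countable. For the rest of this subsection $\omega_1$ means $\omega_1^W$.
In $W$, let $\oI$ be the set of iterations of countable length, ordered by
extension. The union of a descending $\omega$-sequence of conditions is a
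condition, so $\oI$ is $\sigma$-closed.

Along such an iteration every $j_{0\xi}(H)$ is countable in $W$. This
follows by induction on $\xi$, since the members of $j_{0,\xi+1}(H)$ are
represented by members of $j_{0\xi}(H)$. Consequently a condition of length
$\eta$ can be extended by a generic $G_\eta$ containing any prescribed
element of $j_{0\eta}(\oQ)$. In particular it has extensions of every
greater countable length.

Let $I\subseteq\oI$ be generic over $W$. Then $\bigcup I$ is an iteration
of length $\omega_1$. Put $N=M_{\omega_1}$ and $j=j_{0\omega_1}$. By
Lemma~\ref{iterable}, $N$ is an inner model of $W[I]$. The following is the
main step of the proof.

\begin{proposition}\label{key}
Suppose $A\in N\cap W$ is infinite and has rank less than $j(\delta)$. If
$S$ is a stationary subset of $\Pc(A)$ in $N$, and $T$ is a stationary
subset of $\Pc(A)$ in $W$, then $S\cap T\ne\emptyset$.
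\end{proposition}

\begin{proof}
Choose $\xi<\omega_1$ and $A_\xi,S_\xi\in M_\xi$ which $j_{\xi\omega_1}$
maps to $A$ and $S$. For $\xi\le\eta<\omega_1$ let
\[ A_\eta=j_{\xi\eta}(A_\xi),\qquad S_\eta=j_{\xi\eta}(S_\xi),\qquad
u_\eta=j_{\eta\omega_1}[A_\eta]. \]
Each $A_\eta$ is a subset of $j_{0\eta}(H)$ and is therefore countable.
Since we take direct limits, the $u_\eta$ form a continuous increasing
chain of countable sets with union $A$. Also $S_\eta\in j_{0\eta}(\oQ)$ and
$\bigcup S_\eta=A_\eta$. We have
\begin{equation}\label{catch}
S_\eta\in G_\eta\ \Longrightarrow\ u_\eta\in S.
\end{equation}
Indeed, if $S_\eta\in G_\eta$, then
$j_{\eta,\eta+1}[A_\eta]\in S_{\eta+1}$ by Theorem~\ref{tower}. This set is
countable in $M_{\eta+1}$, so $j_{\eta+1,\omega_1}$ maps it to its
pointwise image, which is $u_\eta$.

Fix $p\in I$ of length at least $\xi$ forcing
$j_{\xi\omega_1}(A_\xi)=\check A$. Work in $W$, with names $\dot S$ and
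$\dot u$ for the set and the chain obtained as above from $S_\xi$, $A_\xi$
and the generic iteration. It suffices to show that every $p_0\le p$ has an
extension forcing $\dot S\cap\check T\ne\emptyset$.

As $T$ is stationary, for large regular $\chi$ there is a countable
$X\prec H(\chi)$ containing $\oI$, $p_0$, $A$ and $\dot u$, with
$X\cap A\in T$. Choose $p_0\ge p_1\ge\cdots$ in $X$ meeting every set in
$X$ that is dense below $p_0$. Then $q=\bigcup_np_n$ is a condition of
length $\eta=X\cap\omega_1$.

If $\xi\le\zeta<\eta$, then some $p_n$ decides $\dot u_\zeta$, because
$\oI$ adds no countable subsets of $A$. The value is a countable member of
$X$, hence a subset of $X\cap A$. Conversely, if $a\in X\cap A$, then some
$p_n$ forces $a\in\dot u_\zeta$ for some $\zeta\in X$. By continuity of the
chain,
\[ q\Vdash\dot u_\eta=X\cap A. \]
Now $q$ determines $M_\eta$ and $S_\eta$, but it leaves $G_\eta$ open.
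Extend $q$ by a generic $G_\eta$ containing $S_\eta$. By (\ref{catch}), the
resulting condition forces $X\cap A\in\dot S\cap\check T$.
\end{proof}

\begin{theorem}\label{woodin}
If $\delta$ is a Woodin cardinal, then $\bJ'_\alpha$ is club determined for
all $\alpha\in\delta\cap\Lim$. Hence a proper class of Woodin cardinals
implies Club Determinacy.
\end{theorem}

\begin{proof}
Let $W$, $I$ and $j:V\to N$ be as above. In $N$ the cardinal $j(\delta)$ is
inaccessible, so the levels $J'_\beta$, $\beta\le j(\alpha)$, have rank
less than $j(\delta)$. By Proposition~\ref{key}, $N$ and $W$ are linked at
any of these levels that they have in common. By Corollary~\ref{levels}
they have the same $\bJ'_{j(\alpha)}$, and so they are linked at it.

Every countable subset of $J'_{j(\alpha)}$ in $N$ lies in $W$ and is
countable there, because $N\subseteq W[I]$ and $\oI$ is $\sigma$-closed.
Thus Lemma~\ref{compare}(2) applies to all parameters available in $N$, and
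$N$ satisfies that $\bJ'_{j(\alpha)}$ is club determined. By elementarity,
$\bJ'_\alpha$ is club determined in $V$.
\end{proof}

\subsection{Club determinacy from PFA}

As in \cite{KMV2}, we pass to an inner model with large cardinals. Because
Theorem~\ref{woodin} is local, one Woodin cardinal is enough. We quote two
results.
\begin{itemize}
\item (Todor\v{c}evi\'c \cite{Todorcevic}) Under PFA, both $\Box(\kappa)$
and $\Box_\kappa$ fail for every regular $\kappa\ge\aleph_2$.
\item (Schimmerling \cite{Schimmerling}) If both principles fail for a
regular $\kappa\ge\max(\aleph_2,2^{\aleph_0})$ and $X\subseteq\kappa$, then
$M_1(X)$ exists. This is an inner model which contains $X$ and has a Woodin
cardinal above $\sup X$.
\end{itemize}

\begin{theorem}\label{pfa}
PFA implies Club Determinacy.
\end{theorem}

\begin{proof}
Given $\alpha$, let $\mu$ be a limit ordinal above the rank of $J'_\alpha$,
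and let $X$ be a set of ordinals coding $V_\mu$. Then $M_1(X)$ contains
$V_\mu$ and has a Woodin cardinal above $\alpha$. For $\beta\le\alpha$ it
has the same countable subsets of $J'_\beta$ as $V$, and the same clubs of
such sets. By induction it therefore computes $\bJ'_\alpha$, and
$\Laa$-truth in $\bJ'_\alpha$, as $V$ does. Apply Theorem~\ref{woodin} in
$M_1(X)$.
\end{proof}

\section{Applications of Club Determinacy}

It remains to derive measurability, forcing absoluteness and CH. The first
and the third use only Club Determinacy, so they hold under either of our
hypotheses.

\subsection{Large cardinals}

\begin{theorem}\label{measurable}
Club Determinacy implies that every regular uncountable cardinal $\kappa$
of $V$ is measurable in $\CAA$.
\end{theorem}

\begin{proof}
Choose $\theta$ with $\Pw(\kappa)\cap\CAA\subseteq J'_\theta$, and let
\[ \mathcal F=\{B\in\Pw(\kappa)\cap\CAA:
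\bJ'_\theta\models\aaq s\,(\sup(s\cap\kappa)\in B)\}. \]
This set is computed from $\Tr_\theta$, so it is in $\CAA$. By Club
Determinacy it is an ultrafilter there.

If $B$ contains all points of cofinality $\omega$ of some club subset of
$\kappa$, then $B\in\mathcal F$. Conversely, suppose $B\in\mathcal F$ is
witnessed by a function $F$ as in (C1). For club many $\nu<\kappa$, the
closure of $\nu$ under $F$ meets $\kappa$ in $\nu$. If such a $\nu$ has
cofinality $\omega$, then closing a cofinal $\omega$-sequence under $F$
shows that $\nu\in B$. So $\mathcal F$ is the restriction to $\CAA$ of the
$\omega$-club filter of $V$ on $\kappa$. It is therefore nonprincipal and
$\kappa$-complete.
\end{proof}

\subsection{Forcing absoluteness}

We use two standard facts about a forcing $\oP$ of size less than a Woodin
cardinal $\delta$. It preserves the Woodinness of $\delta$ \cite{HW}. Also,
an extension by $\oP\times\Col(\omega,{<}\delta)$ is an extension by
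$\Col(\omega,{<}\delta)$ \cite[Chapter 26]{Jech}.

\begin{proposition}\label{collapse}
Assume a proper class of Woodin cardinals. If $\delta$ is Woodin and
$h\subseteq\Col(\omega,{<}\delta)$ is generic, then
$\CAA^V\equiv\CAA^{V[h]}$.
\end{proposition}

\begin{proof}
Let $G\subseteq\oQ_{<\delta}$ be generic over $V[h]$, and let $j:V\to M$ be
the ultrapower of $V$ by $G$. It suffices to prove $\CAA^M=\CAA^{V[h]}$.
Club Determinacy holds in $V$ and in $V[h]$ by Theorem~\ref{woodin}, and in
$M$ by elementarity. So in both $M$ and $V[h]$, a stationary set definable
over a level contains a club. By Corollary~\ref{levels}, we only have to
show that for infinite $A\in M\cap V[h]$, every club of $\Pc(A)^M$ meets
every club of $\Pc(A)^{V[h]}$.

By mutual genericity $A\in V$. Let $F_0\in M$ and $F_1\in V[h]$ be
functions given by (C1) for the two clubs, and fix names for them. Both
forcings have size $\delta$, so each $F_i(x)$ has at most $\delta$ possible
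values. Hence $V$ has a set $B\subseteq A$ of size at most $\delta$ closed
under $F_0$ and $F_1$. In $V$, write $B$ as the union of a continuous
increasing chain $\langle s_\xi:\xi<\delta\rangle$ of sets of size less
than $\delta$.

In $V[G]$ we have $\delta=\omega_1$, and $\Col(\omega,{<}\delta)$ is a
finite support product of countable posets, hence ccc. So $\delta$ is still
regular in $V[G][h]$, and some $s_\xi$ is closed under both $F_0$ and
$F_1$. This set is countable in $V[h]$ and in $V[G]$. By
Theorem~\ref{tower} it belongs to $M$ and is countable there. Thus it lies
in both clubs.
\end{proof}

\begin{theorem}\label{absolute}
Assume a proper class of Woodin cardinals. Then
$\CAA^V\equiv\CAA^{V[k]}$ for every set generic extension $V[k]$.
\end{theorem}

\begin{proof}
Let $\delta$ be a Woodin cardinal above the size of the forcing, and let
$h\subseteq\Col(\omega,{<}\delta)$ be generic over $V[k]$. Then $V[k][h]$
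is a $\Col(\omega,{<}\delta)$-extension of both $V[k]$ and $V$. Applying
Proposition~\ref{collapse} in each of them gives
$\CAA^{V[k]}\equiv\CAA^{V[k][h]}\equiv\CAA^V$.
\end{proof}

\subsection{The Continuum Hypothesis}

We follow G\"odel's proof for $L$. A countable hull is in general not
$\Laa$-elementary, so Lemma~\ref{condensation} does not apply to it. We
enlarge it to one that is, without adding reals.

\medskip
\noindent\emph{Convention:} In this subsection Club Determinacy is assumed.
An element of a structure is \emph{definable from} some parameters if it is
the unique solution of an $\Laa$-formula with those parameters.

\begin{lemma}\label{hull}
Let $\theta>\omega$ and $r\in J'_\theta$. There is an $\Laa$-elementary
substructure $\YY$ of $\bJ'_\theta$ which contains $r$, and all of whose
reals are definable in $\bJ'_\theta$ from $r$.
\end{lemma}

\begin{proof}
Write $\bJ$ for $\bJ'_\theta$. We define countable sets
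$X_\xi,s_\xi\subseteq J'_\theta$ by recursion on $\xi<\omega_1$. Let
$X_\xi$ be the set of elements definable in $\bJ$ from $r$ and the sets
$s_\eta$, $\eta<\xi$. A \emph{$\xi$-formula} is an $\Laa$-formula whose
parameters are elements of $X_\xi$ and sets $s_\eta$, $\eta<\xi$. Anything
defined by a $\xi$-formula is in $X_\xi$. In particular, if a $\xi$-formula
has a solution, then its $\prec$-least solution is in $X_\xi$.

There are countably many $\xi$-formulas $\phi(s)$, and by Club Determinacy
each has a constant truth value on a club. Choose $s_\xi$ in all these
clubs. Then
\begin{equation}\label{typical}
\bJ\models\phi(s_\xi)\iff\bJ\models\aaq s\,\phi(s)
\qquad\text{for every $\xi$-formula $\phi(s)$.}
\end{equation}
In particular $X_\xi\subseteq s_\xi$, and $s_\eta\subseteq s_\xi$ for
$\eta<\xi$.

\begin{claim}
If $a\in X_{\xi+1}$, and $a\in s_\xi$ or $a\subseteq\omega$, then
$a\in X_\xi$.
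\end{claim}

Let $\psi(x,s)$ be a $\xi$-formula such that $a$ is the unique solution of
$\psi(x,s_\xi)$. Suppose $a\in s_\xi$. By (\ref{typical}), club many $s$
contain a solution of $\psi(x,s)$. By Fodor's Lemma and Club Determinacy
there is $b$ with $\bJ\models\aaq s\,\psi(b,s)$. The least such $b$ is in
$X_\xi$, so (\ref{typical}) gives $\bJ\models\psi(b,s_\xi)$. Hence
$a=b\in X_\xi$. Suppose instead $a\subseteq\omega$. Since
$\omega\subseteq X_0$, (\ref{typical}) gives
\[ a=\{n\in\omega:\bJ\models\aaq s\,\exists x\,(\psi(x,s)\wedge n\in x)\}. \]
This defines $a$ by a $\xi$-formula, and the Claim is proved.

Let $\YY$ be the substructure of $\bJ$ with domain
$Y=\bigcup_{\xi<\omega_1}X_\xi$. The chain of the $X_\xi$ is increasing and
continuous, so each of its tails is club in $\Pc(Y)$. An element of
$Y\setminus X_\xi$ lies in $X_{\zeta+1}\setminus X_\zeta$ for some
$\zeta\ge\xi$. By the Claim it is not a real and it is not in $s_\zeta$,
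hence not in $s_\xi$. Thus
\begin{equation}\label{trace}
Y\cap\Pw(\omega)\subseteq X_0
\qquad\text{and}\qquad Y\cap s_\xi=X_\xi\quad\text{for all }\xi<\omega_1.
\end{equation}

It remains to prove elementarity. We show by induction on $\phi$ that for
$\ba\in Y$ and $\xi_1,\ldots,\xi_n<\omega_1$,
\[ \YY\models\phi(X_{\xi_1},\ldots,X_{\xi_n},\ba)\iff
\bJ\models\phi(s_{\xi_1},\ldots,s_{\xi_n},\ba). \]
The atomic case follows from (\ref{trace}), and the connectives are
trivial. The case of $\exists$ holds because least witnesses lie in $Y$.
For $\aaq s\,\psi$ we suppress the parameters. For all sufficiently large
$\xi$, (\ref{typical}) and the induction hypothesis give
\[ \bJ\models\aaq s\,\psi(s)\iff\bJ\models\psi(s_\xi)\iff
\YY\models\psi(X_\xi). \]
These $X_\xi$ form a club in $\Pc(Y)$. So $\YY\models\aaq s\,\psi$ if the
left side holds, and $\YY\models\aaq s\,\neg\psi$ if it fails.
\end{proof}

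\begin{theorem}\label{ch}
Club Determinacy implies that $\CAA$ satisfies CH.
\end{theorem}

\begin{proof}
Let $r$ be a real of $\CAA$, choose $\theta>\omega$ with $r\in J'_\theta$,
and let $\YY$ be as in Lemma~\ref{hull}. By Lemma~\ref{condensation}, $\YY$
collapses to some $\bJ'_\beta$. The collapse fixes reals, so
$r\in J'_\beta$. Every real $x\prec r$ is therefore in $J'_\beta$, hence in
$\YY$, hence definable in $\bJ'_\theta$ from $r$.

The map sending a formula to the element that it defines from $r$ is
computed from $\Tr_\theta$, so it belongs to $\CAA$. Thus $\CAA$ satisfies
that every real has only countably many reals $\prec$-below it. Its reals
therefore have order type at most its $\omega_1$.
\end{proof}

\section{Open problems}

The question of the consistency strength of Club Determinacy, raised in
\cite{KMV2}, is not answered by our proof. However, Theorem~\ref{woodin}
uses only two properties of the tower. Its generic ultrapowers are
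well-founded, and for each relevant stationary $S\subseteq\Pc(A)$ some
condition forces $j[A]\in j(S)$. If the nonstationary ideal on $\omega_1$
is precipitous, then forcing with it has both properties for
$|A|\le\aleph_1$. This suggests two questions.

\begin{enumerate}
\item Can generic embeddings with these two properties be obtained for all
levels of $\CAA$ from a hypothesis weaker than a Woodin cardinal?
\item Can they be obtained from PFA directly, without passing to an inner
model?
\end{enumerate}

\end{document}
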